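\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newcommand{\SVT}{\mathsf{SVT}}
\newcommand{\MVT}{\mathsf{MVT}}
\newcommand{\SSYT}{\mathsf{SSYT}}
\newcommand{\GZ}{\mathsf{GZ}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
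\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Set-valued tableaux for classical groups]{Set-valued tableaux and Gelfand--Zetlin polytopes\\ of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Semistandard tableaux index the lattice points of a Gelfand--Zetlin polytope, and set-valued tableaux index cells in a subdivision of it. Smirnov asked whether the second statement has a counterpart for the other classical groups. We show that it does. For the symplectic and special orthogonal groups, we subdivide the Gelfand--Zetlin polytope and define set-valued tableaux that index the cells of a contractible subcomplex. Using an uncrowding bijection, we prove that the generating function of these cells is invariant under the Weyl group. As applications, we obtain a Weyl-type formula for this function, its positive expansion into irreducible characters, and the number of such cells in each dimension.
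\end{abstract}

\maketitle

\section{Introduction}

The $K$-theory classes of Schubert varieties in a Grassmannian are represented by \defn{symmetric Grothendieck polynomials}. Buch~\cite{Buch} proved that
\begin{equation}
\label{equation.Buch}
	G_\lambda(x_1,\dots,x_n;\beta)=\sum_T \beta^{\ex(T)} \prod_{b\in\lambda}\ \prod_{t\in T(b)} x_t .
\end{equation}
Here $T$ runs over the \defn{set-valued tableaux} of shape $\lambda$ with letters at most $n$, and the excess $\ex(T)$ is the number of letters minus the number of boxes. At $\beta=0$ this is an irreducible character of $\GL_n$, and the terms correspond to the lattice points of the \defn{Gelfand--Zetlin polytope}.

The remaining terms of~\eqref{equation.Buch} can also be seen in this polytope. Presnova and Smirnov~\cite{PS} constructed a cell decomposition of it and wrote Grothendieck and Lascoux polynomials as sums over certain cells, called efficient. Smirnov~\cite[Theorem 4.3.1]{Smirnov} then gave a bijection between the efficient cells and set-valued tableaux. At the end of that paper he asks for a counterpart for the other classical groups, that is, for a subdivision of the corresponding string or Berenstein--Zelevinsky polytope with cells indexed by a suitable kind of set-valued tableau.

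\smallskip

We answer this question for $\Gamma=\Sp_{2n}$, $\SO_{2n+1}$ and $\SO_{2n}$. To every real point of the Gelfand--Zetlin polytope of $\Gamma$ we attach a filling of $\lambda$ by sets (Definition~\ref{definition.filling of pattern}). The points with a given filling form a convex set whose dimension is the excess of the filling. This set is relatively open exactly when the filling is a \defn{set-valued $\Gamma$-tableau} (Theorem~\ref{theorem.pieces}). The open sets are products of simplices, and they form a contractible subcomplex of a lattice subdivision of the polytope (Theorem~\ref{theorem.cells}). For $\Sp_{2n}$ our polytope is the Berenstein--Zelevinsky polytope. For the orthogonal groups the two are related by an explicit piecewise linear homeomorphism (Remark~\ref{remark.BZ}).

One would also like the analogue of~\eqref{equation.Buch} to be invariant under the Weyl group $W$. With the usual monomial weights this already fails for $\Sp_4$ (Example~\ref{example.forced}). The remedy is to give a letter of weight $\omega$ the value $\xi^\omega/(1-\beta\xi^\omega)$, where $\xi_1,\dots,\xi_n$ are coordinates on the maximal torus. For $\GL_n$ this is only a change of variables in~\eqref{equation.Buch}. We prove in Theorem~\ref{theorem.character} that for all classical groups the resulting function is
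\begin{equation}
\label{equation.intro}
	G^\Gamma_\lambda
	=\frac{\sum_{w\in W}\sgn(w)\,w\bigl(\xi^\rho x_1^{\lambda_1}\cdots x_n^{\lambda_n}\bigr)}{\sum_{w\in W}\sgn(w)\,w(\xi^\rho)},
	\qquad x_i=\frac{\xi_i}{1-\beta\xi_i},
\end{equation}
and that it expands positively into irreducible characters with coefficients that do not depend on $\Gamma$.

The proof of~\eqref{equation.intro} uses two tools from type $A$. The first is that the substitution $x=\xi/(1-\beta\xi)$ turns set-valued tableaux into multiset-valued tableaux~\cite{LP,Yeliussizov}. The second is the \defn{uncrowding map} on multiset-valued tableaux of Hawkes and Scrimshaw~\cite{HS}, in the form given by Pan, Pappe, Poh and Schilling~\cite{PPPS}, where surplus letters are bumped to the right. This map never moves the smallest letter of a box in the first column, and the conditions that define $\Gamma$-tableaux involve only those letters.

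In type $A$, set-valued tableaux have also been related to marked Gelfand--Zetlin patterns by Monical, Pechenik and Scrimshaw~\cite{MPS}, and to faces of simplicial complexes by Knutson, Miller and Yong~\cite{KMY}. Our construction applies to $\GL_n$ as well, but we do not claim that it reproduces the subdivision of~\cite{PS}. The functions $G_\lambda^\Gamma$ deform irreducible characters and are different from the $K$-theoretic Schur $P$- and $Q$-functions. Spin weights are not treated.

Section~\ref{section.definitions} recalls Gelfand--Zetlin polytopes and introduces set-valued $\Gamma$-tableaux. The subdivision is constructed in Section~\ref{section.subdivision}, and the uncrowding map is studied in Section~\ref{section.uncrowding}. In Section~\ref{section.applications} we apply it to derive~\eqref{equation.intro} and to count cells.

\section{Patterns and tableaux for classical groups}
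\label{section.definitions}

We describe the polytopes in Section~\ref{section.patterns} and the tableaux in Section~\ref{section.tableaux}. The four families of groups are handled together by means of the following data, where $1\leqslant i\leqslant n$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
	\Gamma & \GL_n & \Sp_{2n} & \SO_{2n+1} & \SO_{2n}\\ \hline
	m & n & 2n & 2n & 2n-1\\
	s_i & i & 2i-1 & 2i-1 & 2i-1\\
	\rho_i & n-i & n-i+1 & n-i+\frac12 & n-i
\end{array}
\]
Throughout, $\lambda$ is a partition with at most $n$ parts, $\lambda'$ is its conjugate, and $\chi_\lambda(\xi_1,\dots,\xi_n)$ is the irreducible character of $\Gamma$ with highest weight $\lambda$. The group $\SO_{2n}$ also has highest weights with $\lambda_n<0$. They are covered by replacing $\lambda_n$ with $-\lambda_n$ and $\xi_n$ with $\xi_n^{-1}$.

\subsection{Gelfand--Zetlin polytopes}
\label{section.patterns}

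The following patterns are due to Gelfand and Zetlin for the general linear and orthogonal groups and to Zhelobenko for the symplectic groups; see~\cite{Proctor}.

\begin{definition}
\label{definition.pattern}
An \defn{array} for $\lambda$ is a family of real numbers $y=(y_i^t)$, with $1\leqslant i\leqslant n$ and $s_i\leqslant t\leqslant m$, such that
\begin{equation}
\label{equation.array}
	|y_i^{s_i}|\leqslant y_i^{s_i+1}\leqslant\cdots\leqslant y_i^m=\lambda_i \qquad\text{for all $i$.}
\end{equation}
If $\Gamma$ is $\GL_n$ or $\Sp_{2n}$, we also require $y_i^{s_i}\geqslant 0$. An array is a \defn{pattern} if
\begin{equation}
\label{equation.interlace}
	|y_{i+1}^{t+1}|\leqslant y_i^t \qquad\text{for $1\leqslant i<n$ and $s_{i+1}\leqslant t+1\leqslant m$.}
\end{equation}
The patterns form the \defn{Gelfand--Zetlin polytope} $\GZ^\Gamma(\lambda)$.
\end{definition}

Given an array $y$, we write $a_i^t=|y_i^t|$ for $t\geqslant s_i$ and $a_i^t=0$ for $0\leqslant t<s_i$. The right-hand side of~\eqref{equation.interlace} is nonnegative in every array, because $t>s_i$ in the orthogonal case. Hence an array is a pattern if and only if
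\begin{equation}
\label{equation.interlace a}
	a_{i+1}^{t+1}\leqslant a_i^t\qquad\text{for $1\leqslant i<n$ and $0\leqslant t<m$.}
\end{equation}

\subsection{Set-valued tableaux}
\label{section.tableaux}

We write $(i,j)$ for the box in row $i$ and column $j$, and draw row $1$ at the bottom.

\begin{definition}
\label{definition.filling}
A \defn{filling} $T$ of shape $\lambda$ consists of a nonempty set $T(b)\subseteq\{1,\dots,m\}$ for each box $b$ of $\lambda$ and of signs $\varepsilon_1,\dots,\varepsilon_n\in\{1,-1\}$, subject to the following conditions:
\begin{enumerate}
	\item[(i)] $\max T(i,j)\leqslant\min T(i,j+1)$ whenever both boxes exist;
	\item[(ii)] $\min T(i,1)\geqslant s_i$ for each nonempty row $i$;
	\item[(iii)] $\varepsilon_i=1$ unless $\Gamma$ is orthogonal, row $i$ is nonempty, and $\min T(i,1)=s_i<m$.
\end{enumerate}
The \defn{excess} of $T$ is $\ex(T)=\sum_b(|T(b)|-1)$.
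\end{definition}

\begin{definition}
\label{definition.tableau}
A filling $T$ is a \defn{set-valued $\Gamma$-tableau} if
\[
	\max T(i,j)<\min T(i+1,j)
\]
whenever both boxes exist. It is a \defn{loose $\Gamma$-tableau} if it satisfies the weaker conditions
\[
	\min T(i,j)<\min T(i+1,j)\qquad\text{and}\qquad \max T(i,j)<\max T(i+1,j).
\]
We denote by $\SVT^\Gamma(\lambda)$ the set of set-valued $\Gamma$-tableaux of shape $\lambda$, and by $\SSYT^\Gamma(\lambda)$ the subset of those with excess $0$.
\end{definition}

For $\GL_n$ the set-valued $\Gamma$-tableaux are those of Buch. For $\Sp_{2n}$ the tableaux of excess $0$ are the symplectic tableaux of King~\cite{King}, with $2k-1$ and $2k$ in place of $k$ and $\bar k$.

Each letter $t$ has a \defn{weight} $\omega_T(t)\in\mathbb{Z}^n$, which depends on $T$ only through its signs. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis and put $\varepsilon_0=1$.
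\begin{itemize}
	\item For $\GL_n$, set $\omega_T(k)=\mathbf e_k$.
	\item For $\Sp_{2n}$, set $\omega_T(2k-1)=\mathbf e_k$ and $\omega_T(2k)=-\mathbf e_k$.
	\item For the orthogonal groups, set $\omega_T(2k-1)=\varepsilon_{k-1}\varepsilon_k\mathbf e_k$ for $1\leqslant k\leqslant n$ and $\omega_T(2k-2)=-\varepsilon_{k-1}\varepsilon_k\mathbf e_k$ for $2\leqslant k\leqslant n$. For $\SO_{2n+1}$, set in addition $\omega_T(2n)=0$.
\end{itemize}
Let $\wt(T)=\sum_b\sum_{t\in T(b)}\omega_T(t)$. We need the following classical character formula. It is due to King for $\Sp_{2n}$. For $\SO_{2n}$ it is Proctor's formula for patterns, where row $i$ of the tableau contains $a_i^t-a_i^{t-1}$ letters $t$ and $\varepsilon_i=-1$ exactly when $y_i^{s_i}<0$. The case of $\SO_{2n+1}$ follows from it by restriction to $\SO_{2n}$.

\begin{theorem}[\cite{King,Proctor}]
\label{theorem.classical}
We have $\chi_\lambda=\sum_{T\in\SSYT^\Gamma(\lambda)}\xi^{\wt(T)}$.
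\end{theorem}

\begin{definition}
\label{definition.G}
The \defn{Grothendieck character} of $\Gamma$ indexed by $\lambda$ is
\[
	G_\lambda^\Gamma=\sum_{T\in\SVT^\Gamma(\lambda)}\beta^{\ex(T)}\prod_{b\in\lambda}\ \prod_{t\in T(b)}\frac{\xi^{\omega_T(t)}}{1-\beta\,\xi^{\omega_T(t)}}
	\ \in\ \mathbb{Z}[\xi_1^{\pm1},\dots,\xi_n^{\pm1}][[\beta]].
\]
\end{definition}

For $\GL_n$ this is~\eqref{equation.Buch} with $x_i=\xi_i/(1-\beta\xi_i)$. The next example explains the denominators.

\begin{example}
\label{example.forced}
Let $\Gamma=\Sp_4$ and $\lambda=(1,1)$, and give the letter $t$ an arbitrary value $z_t$. Among Buch's tableaux on four letters, those with a $2$ in the second row are excluded. So the sum over $\SVT^\Gamma(\lambda)$ equals
\[
	G_{(1,1)}(z_1,z_2,z_3,z_4;\beta)-z_1z_2(1+\beta z_3)(1+\beta z_4).
\]
Put $\zeta_t=z_t/(1+\beta z_t)$. The sum is unchanged by exchanging $(z_1,z_2)$ with $(z_3,z_4)$ if and only if $\zeta_1\zeta_2=\zeta_3\zeta_4$. This fails for $z=(\xi_1,\xi_1^{-1},\xi_2,\xi_2^{-1})$, and it holds for the values in Definition~\ref{definition.G}.
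\end{example}

\section{Subdivision of the Gelfand--Zetlin polytope}
\label{section.subdivision}

In Section~\ref{section.filling} we partition $\GZ^\Gamma(\lambda)$ into convex pieces indexed by loose tableaux. The pieces indexed by set-valued tableaux are identified with cells of a subdivision in Section~\ref{section.cells}.

\subsection{The filling of a pattern}
\label{section.filling}

Think of row $i$ of $\lambda$ as the segment $[0,\lambda_i]$, in which box $j$ occupies $(j-1,j)$ and the letter $t$ occupies $(a_i^{t-1},a_i^t)$.

\begin{definition}
\label{definition.filling of pattern}
For an array $y$, let $T_y(i,j)$ be the set of letters $t$ for which the open intervals $(a_i^{t-1},a_i^t)$ and $(j-1,j)$ meet. The sign $\varepsilon_i$ of $T_y$ is $-1$ if $y_i^{s_i}<0$ and $1$ otherwise.
\end{definition}

The intervals of the letters appear in increasing order and cover all but finitely many points of $[0,\lambda_i]$. They are empty for $t<s_i$. Moreover, $y_i^{s_i}<0$ forces $s_i<m$ and $s_i\in T_y(i,1)$. Hence $T_y$ is a filling. For any filling $T$, put
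\[
	\Pi_T=\{\text{arrays } y \mid T_y=T\},\qquad C_T=\Pi_T\cap\GZ^\Gamma(\lambda),
\]
and
\[
	\lo_i^t=|\{j\mid \max T(i,j)\leqslant t\}|,\qquad \hi_i^t=|\{j\mid\min T(i,j)\leqslant t\}|.
\]

\begin{lemma}
\label{lemma.simplices}
The set $\Pi_T$ is affinely isomorphic to a product of open simplices, with one factor of dimension $|T(b)|-1$ for each box $b$. On $\Pi_T$ we have $\lfloor a_i^t\rfloor=\lo_i^t$ and $\lceil a_i^t\rceil=\hi_i^t$.
\end{lemma}

\begin{proof}
For $y\in\Pi_T$ and $t\in T(i,j)$, let $p_{ij}(t)$ be the length of $(a_i^{t-1},a_i^t)\cap(j-1,j)$. For each box these numbers are positive and sum to $1$, so they define a point of an open simplex. The array is recovered by the affine formulas
\begin{equation}
\label{equation.lengths}
	a_i^t=\sum_j\ \sum_{u\in T(i,j),\,u\leqslant t}p_{ij}(u),\qquad y_i^{s_i}=\varepsilon_ia_i^{s_i},\qquad y_i^t=a_i^t\quad(t>s_i).
\end{equation}
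Conversely, choose a point $p_{ij}$ in each open simplex. Cut $(j-1,j)$ into intervals of lengths $p_{ij}(t)$, in increasing order of $t$. By Definition~\ref{definition.filling}(i), the labels then weakly increase along the whole row. Therefore~\eqref{equation.lengths} defines an array with filling $T$ and lengths $p_{ij}(t)$.

Finally, $\max T(i,j)\leqslant t$ holds if and only if $j\leqslant a_i^t$, and $\min T(i,j)\leqslant t$ holds if and only if $j-1<a_i^t$. This gives the second claim.
\end{proof}

The nonintegral values among the $a_i^t$ are the points at which the boxes are cut. By the proof above, they may be placed anywhere inside their boxes, subject only to their order within each box.

\begin{lemma}
\label{lemma.columns}
Let $T$ be a filling, and let $i$ and $t$ range over $1\leqslant i<n$ and $0\leqslant t<m$.
\begin{enumerate}
	\item $T$ is a set-valued $\Gamma$-tableau if and only if $\hi_{i+1}^{t+1}\leqslant\lo_i^t$ for all $i,t$.
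	\item $T$ is a loose $\Gamma$-tableau if and only if $\hi_{i+1}^{t+1}\leqslant\hi_i^t$ and $\lo_{i+1}^{t+1}\leqslant\lo_i^t$ for all $i,t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boxes counted by $\lo_i^t$ form an initial segment of row $i$, and so do those counted by $\hi_i^t$. Thus $\hi_{i+1}^{t+1}\leqslant\lo_i^t$ says that $\min T(i+1,j)\leqslant t+1$ implies $\max T(i,j)\leqslant t$. This holds for all $t$ if and only if $\max T(i,j)<\min T(i+1,j)$ for all $j$, which proves (1). For (2), apply the same argument with two minima and with two maxima.
\end{proof}

\begin{theorem}
\label{theorem.pieces}
Let $T$ be a filling of shape $\lambda$.
\begin{enumerate}
	\item The set $C_T$ is nonempty if and only if $T$ is a loose $\Gamma$-tableau. In that case it is convex of dimension $\ex(T)$.
	\item If $T$ is a set-valued $\Gamma$-tableau, then $C_T=\Pi_T$.
	\item If $T$ is any other loose $\Gamma$-tableau, then $C_T$ is not open in its affine hull.
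\end{enumerate}
In particular, $\GZ^\Gamma(\lambda)$ is the disjoint union of the convex sets $C_T$ over all loose $\Gamma$-tableaux $T$.
\end{theorem}

\begin{proof}
If $y\in C_T$, then taking floors and ceilings in~\eqref{equation.interlace a} shows that $T$ is loose, by Lemmas~\ref{lemma.simplices} and~\ref{lemma.columns}.

Conversely, let $T$ be loose. Consider the arrays in $\Pi_T$ for which every nonintegral $a_i^t$ has fractional part strictly between $(n-i)/n$ and $(n-i+1)/n$. They form a nonempty open subset of $\Pi_T$. We check that they satisfy~\eqref{equation.interlace a}.

\smallskip\noindent
\textbf{Case 1:} $\lo_{i+1}^{t+1}<\lo_i^t$. Then $a_{i+1}^{t+1}<\lo_{i+1}^{t+1}+1\leqslant a_i^t$.

\smallskip\noindent
\textbf{Case 2:} $\lo_{i+1}^{t+1}=\lo_i^t$. If $a_{i+1}^{t+1}$ is an integer, then it equals $\lfloor a_i^t\rfloor$. If it is not, then $\hi_{i+1}^{t+1}\leqslant\hi_i^t$ shows that $a_i^t$ is not an integer either, and $a_i^t$ has the larger fractional part.

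\smallskip\noindent
So $C_T$ contains a nonempty open subset of $\Pi_T$. Being an intersection of two convex sets, it is convex. This proves (1).

If $T$ is set-valued, then $a_{i+1}^{t+1}\leqslant\hi_{i+1}^{t+1}\leqslant\lo_i^t\leqslant a_i^t$ on all of $\Pi_T$. This proves (2).

Under the hypothesis of (3), Lemma~\ref{lemma.columns} gives $i$ and $t$ with
\[
	\lo_{i+1}^{t+1}\leqslant\lo_i^t<\hi_{i+1}^{t+1}\leqslant\hi_i^t .
\]
Hence $a_{i+1}^{t+1}$ and $a_i^t$ lie strictly between the same two consecutive integers. They are cut points of different boxes, so there is an array in $\Pi_T$ with $a_{i+1}^{t+1}>a_i^t$. Thus $C_T$ is a nonempty proper closed subset of the connected set $\Pi_T$, and so it is not open in $\Pi_T$. By (1), the two sets have the same affine hull.
\end{proof}

\subsection{Efficient cells}
\label{section.cells}

Write each inequality in Definition~\ref{definition.pattern} that involves an absolute value as two linear inequalities. Consider the arrangement formed by the bounding hyperplanes of all the defining inequalities and by the hyperplanes $y_i^t=k$ for $k\in\mathbb{Z}$.

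\begin{definition}
A \defn{cell} is a relatively open face of this arrangement that is contained in $\GZ^\Gamma(\lambda)$. A cell is \defn{efficient} if its points satisfy
\begin{equation}
\label{equation.efficient}
	\lceil a_{i+1}^{t+1}\rceil\leqslant\lfloor a_i^t\rfloor\qquad\text{for $1\leqslant i<n$ and $0\leqslant t<m$.}
\end{equation}
The union of the efficient cells is denoted by $\mathcal{E}^\Gamma(\lambda)$.
\end{definition}

The closures of the cells form a polyhedral subdivision of $\GZ^\Gamma(\lambda)$. Both sides of~\eqref{equation.efficient} are constant on each cell, and~\eqref{equation.efficient} implies~\eqref{equation.interlace a}. So $\mathcal{E}^\Gamma(\lambda)$ is the set of all arrays that satisfy~\eqref{equation.efficient}.

\begin{theorem}
\label{theorem.cells}
The subdivision has the following properties.
\begin{enumerate}
	\item Its vertices are the integer points of $\GZ^\Gamma(\lambda)$.
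	\item The map $T\mapsto C_T$ is a bijection from $\SVT^\Gamma(\lambda)$ to the set of efficient cells, and $\dim C_T=\ex(T)$.
	\item The faces of $C_T$ are the cells $C_{T'}$, where $T'$ is obtained by replacing each set $T(b)$ with a nonempty subset. Here $\varepsilon_i$ is reset to $1$ if the letter $s_i$ disappears from row $i$.
	\item The set $\mathcal{E}^\Gamma(\lambda)$ is a contractible subcomplex.
\end{enumerate}
\end{theorem}

\begin{proof}
Integer points are clearly vertices. Suppose that a pattern has a coordinate with nonintegral absolute value $v$. Replace all coordinates equal to $\pm v$ by $\pm(v+\eta)$. For small $|\eta|$ this does not change the position of the pattern relative to any hyperplane of the arrangement. Hence its cell has positive dimension, which proves (1).

We have $t\in T_y(i,j)$ if and only if $a_i^{t-1}<a_i^t$, $a_i^{t-1}<j$ and $j-1<a_i^t$. These conditions and the signs are constant on a cell, so each $C_T$ is a union of cells. By Lemmas~\ref{lemma.simplices} and~\ref{lemma.columns}, these cells are efficient exactly when $T\in\SVT^\Gamma(\lambda)$. In that case $C_T=\Pi_T$ is convex and relatively open. It lies weakly on one side of each bounding hyperplane because it lies in the polytope. It lies weakly on one side of each hyperplane $y_i^t=k$ by Lemma~\ref{lemma.simplices}. A relatively open convex set in a closed half-space is either contained in the boundary or disjoint from it. Therefore $C_T$ is a single cell, which proves (2).

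Part (3) follows from~\eqref{equation.lengths}, since the faces of a product of simplices are obtained by setting some of the $p_{ij}(t)$ to zero. The fillings $T'$ are again set-valued $\Gamma$-tableaux, so $\mathcal{E}^\Gamma(\lambda)$ is a subcomplex.

To contract it, treat the rows $i=1,2,\dots,n$ in turn. At stage $i$, apply the homotopy
\[
	y_i^t\longmapsto(1-u)\,y_i^t+u\,\lambda_i\qquad(s_i\leqslant t\leqslant m,\ 0\leqslant u\leqslant1)
\]
and leave the other rows fixed. The result is an array, since the conditions on a single row are convex. Condition~\eqref{equation.efficient} between rows $i-1$ and $i$ holds because row $i-1$ is already constant and equal to $\lambda_{i-1}\geqslant\lambda_i$. Between rows $i$ and $i+1$ it is nontrivial only for $t\geqslant s_{i+1}-1$. For these $t$ the entry $y_i^t$ is nonnegative and weakly increases with $u$, so the condition is preserved. After stage $n$ every point has been moved to the pattern $y_i^t=\lambda_i$.
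\end{proof}

\begin{corollary}
We have $\sum_{T\in\SVT^\Gamma(\lambda)}(-1)^{\ex(T)}=1$.
\end{corollary}

\begin{proof}
The sum is the Euler characteristic of $\mathcal{E}^\Gamma(\lambda)$.
\end{proof}

\begin{example}
\label{example.pyramid}
Let $\Gamma=\Sp_4$ and $\lambda=(1,1)$. In the coordinates $(p,q,r)=(y_1^1,y_1^2,y_2^3)$, the polytope is the square pyramid $0\leqslant p,r\leqslant q\leqslant1$. The complex $\mathcal{E}^\Gamma(\lambda)$ is the union of the square $q=1$ and the triangle $r=0$. It has five vertices, six edges and two $2$-cells. The tableaux of the square and of the triangle are
\[
\ytableausetup{boxsize=2em,centertableaux}
	\begin{ytableau} 34\\ 12\end{ytableau}\qquad\text{and}\qquad\begin{ytableau} 4\\ 123\end{ytableau}\,.
\]
The rest of the pyramid is covered by the pieces of the three loose tableaux
\[
	\begin{ytableau} 34\\ 13\end{ytableau}\,,\qquad\begin{ytableau} 34\\ 23\end{ytableau}\,,\qquad\begin{ytableau} 34\\ 123\end{ytableau}\,.
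\]
\end{example}

\begin{remark}
\label{remark.BZ}
The patterns of Berenstein and Zelevinsky~\cite{BZ}, which Littelmann~\cite{Littelmann} identified with the points of string polytopes, agree with Definition~\ref{definition.pattern} for $\Sp_{2n}$. For the orthogonal groups they differ from it in one family of coordinates. Below, an entry with subscript $0$ is to be omitted.

For $\SO_{2n+1}$, put $M=\min(y_{i-1}^{2i-2},y_i^{2i})$. The entry $y=y_i^{2i-1}$ ranges over $[-M,M]$. The corresponding Berenstein--Zelevinsky entry ranges over $[0,M]$, and may be a half-integer at a lattice point. We send $y$ to $(y+M)/2$.

For $\SO_{2n}$ and $i<n$, put $p=y_i^{2i-1}$, $q=y_{i+1}^{2i+1}$ and $M=\min(y_{i-1}^{2i-1},y_i^{2i+1})$. The entry $y=y_i^{2i}$ ranges over $[\max(|p|,|q|),M]$. The corresponding Berenstein--Zelevinsky entry ranges over $[\max(p,q),M+\min(0,p+q)]$. We send $y$ to $y+\min(0,p+q)$.

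In both cases the bounds involve only coordinates that are left unchanged. So these maps are piecewise linear homeomorphisms between the two polytopes, and they are bijective on lattice points. They carry our subdivision to a cell decomposition of the Berenstein--Zelevinsky polytope with the same indexing. Its cells are piecewise linear and need not be convex.
\end{remark}

\section{Uncrowding map on multiset-valued tableaux}
\label{section.uncrowding}

Section~\ref{section.one column} describes how to uncrowd a single column and shows that this respects the conditions imposed by $\Gamma$. In Section~\ref{section.all columns} we iterate over the columns.

\subsection{Uncrowding one column}
\label{section.one column}

A \defn{multiset-valued $\Gamma$-tableau} is defined like a set-valued one, except that each $T(b)$ is a finite nonempty multiset. Excess and weight are computed with multiplicities. Let $\MVT^\Gamma(\lambda)$ be the set of these tableaux of shape $\lambda$. Expanding each fraction in Definition~\ref{definition.G} as a geometric series amounts to choosing a positive multiplicity for each letter in each box. Hence
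\begin{equation}
\label{equation.MVT}
	G_\lambda^\Gamma=\sum_{T\in\MVT^\Gamma(\lambda)}\beta^{\ex(T)}\xi^{\wt(T)}.
\end{equation}
Let $\MVT^\Gamma_c(\lambda)$ consist of the tableaux in which every box outside the first $c$ columns holds exactly one letter. Thus $\MVT^\Gamma_{\lambda_1}(\lambda)=\MVT^\Gamma(\lambda)$ and $\MVT^\Gamma_0(\lambda)=\SSYT^\Gamma(\lambda)$.

We use Schensted \defn{column insertion}. A letter $e$ replaces the smallest entry of the first column that is at least $e$, and that entry is inserted into the next column. If there is no such entry, $e$ is placed at the end of the column. For a semistandard tableau $S$ and a multiset $M$, let $M\cdot S$ be the result of column inserting the letters of $M$ into $S$ in weakly decreasing order. For a fixed shape $\nu$ of $S$, the map
\begin{equation}
\label{equation.Pieri}
	(M,S)\longmapsto M\cdot S
\end{equation}
is a bijection onto the semistandard tableaux whose shape is $\nu$ plus a horizontal strip. This is the bijective form of the Pieri rule; see~\cite[Section 1.1 and Appendix A.2]{Fulton}.

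\begin{definition}
\label{definition.step}
Let $T\in\MVT^\Gamma_c(\lambda)$ with $1\leqslant c\leqslant\lambda_1$. The \defn{uncrowding step} $\mathcal{U}_c$ acts as follows.
\begin{enumerate}
	\item In each box of column $c$, keep one copy of the smallest letter. Collect the removed letters in a multiset $M$.
	\item Let $S$ be the semistandard tableau formed by the columns to the right of column $c$. Replace $S$ by $M\cdot S$.
	\item Leave the first $c-1$ columns and the signs unchanged.
\end{enumerate}
\end{definition}

For $\GL_n$ this is one stage of the uncrowding map of~\cite{HS,PPPS}, and the following proposition is known. We give a proof that covers all four families.

\begin{proposition}
\label{proposition.step}
The uncrowding step is a bijection
\[
	\mathcal{U}_c\colon\MVT^\Gamma_c(\lambda)\longrightarrow\bigsqcup_\mu\MVT^\Gamma_{c-1}(\mu),
\]
where $\mu/\lambda$ ranges over the horizontal strips contained in the first $\lambda'_c$ rows. It preserves the signs and the multiset of all letters.
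\end{proposition}

\begin{proof}
We first ignore the signs and conditions (ii) and (iii) of Definition~\ref{definition.filling}. Let $h=\lambda'_c$. Fix the first $c-1$ columns and the minima $u_1<\cdots<u_h$ of the boxes in column $c$, and put $u_i=\infty$ for $i>h$. The row condition between columns $c-1$ and $c$ involves only these fixed data.

Let $M$ be any multiset of letters, and let $S$ be any semistandard tableau whose shape is $\lambda$ with its first $c$ columns removed. Write $v_1<v_2<\cdots$ for the first column of $S$, with $v_0=0$ and with $v_i=\infty$ beyond its end. We claim that $(M,S)$ comes from a multiset-valued tableau if and only if
\begin{equation}
\label{equation.condition}
	u_i\leqslant v_i\quad\text{and}\quad\bigl(e\in M,\ e<u_i\ \Longrightarrow\ e\leqslant v_{i-1}\bigr)\qquad\text{for all $i\geqslant1$.}
\end{equation}
Indeed, column strictness forces a letter $e\in M$ into the box $(i,c)$ with $u_i\leqslant e<u_{i+1}$. Such a box exists if and only if $e\geqslant u_1$, which is the implication for $i=1$. The row condition between columns $c$ and $c+1$ then asks that $u_i\leqslant v_i$, and that $e\leqslant v_i$ whenever $u_i\leqslant e<u_{i+1}$. Since the $v_i$ increase, this is the rest of~\eqref{equation.condition}. The argument also shows that the tableau is determined by $(M,S)$.

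Next we compute the first column $v'_1<v'_2<\cdots$ of $M\cdot S$. When a letter $e$ is inserted, all previously inserted letters are at least $e$. So the entries of the first column that are smaller than $e$ are still those of $S$, and $e$ enters the row $i$ with $v_{i-1}<e\leqslant v_i$. It follows that
\[
	v'_i=\min\bigl(\{v_i\}\cup\{e\in M\mid e>v_{i-1}\}\bigr).
\]
Therefore~\eqref{equation.condition} is equivalent to $u_i\leqslant v'_i$ for all $i\geqslant1$. This says that $M\cdot S$ has at most $h$ rows and can be placed to the right of the column $u_1,\dots,u_h$. Restricting the bijection~\eqref{equation.Pieri} now proves the statement without conditions (ii) and (iii).

The bijection just obtained preserves the number of rows and each of the numbers $\min T(i,1)$. Conditions (ii) and (iii) involve only these data and the signs. Hence they hold for $T$ if and only if they hold for $\mathcal{U}_c(T)$.
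\end{proof}

\subsection{The uncrowding map}
\label{section.all columns}

For $\mu\supseteq\lambda$, let $\mathcal{R}(\mu/\lambda)$ be the set of \defn{recording tableaux} of shape $\mu/\lambda$. These assign a positive integer to each box so that the entries weakly decrease along rows, strictly decrease up columns, and are at most $\lambda_i$ in row $i$. This set does not depend on $\Gamma$, and it is empty unless $\mu$ and $\lambda$ have the same number of rows.

\begin{definition}
Let $T\in\MVT^\Gamma(\lambda)$. Apply $\mathcal{U}_{\lambda_1},\dots,\mathcal{U}_2,\mathcal{U}_1$ in this order, and call the result $P(T)$. Let $Q(T)$ be obtained by writing $c$ in each box created by $\mathcal{U}_c$. The \defn{uncrowding map} is $\mathcal{U}(T)=(P(T),Q(T))$.
\end{definition}

\begin{example}
For $\Gamma=\Sp_4$ and $\lambda=(2,1)$, we have
\[
\ytableausetup{boxsize=2em,centertableaux}
	T=\begin{ytableau} 34\\ 112 & 23\end{ytableau}
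	\ \xrightarrow{\ \mathcal{U}_2\ }\
	\begin{ytableau} 34\\ 112 & 2 & 3\end{ytableau}
	\ \xrightarrow{\ \mathcal{U}_1\ }\
	\begin{ytableau} 3 & 4\\ 1&1&2&2&3\end{ytableau}=P(T)
\]
and
\[
	Q(T)=\begin{ytableau} *(gray) & 1\\ *(gray) & *(gray) & 2 & 1 & 1\end{ytableau}\,.
\]
\end{example}

\begin{theorem}
\label{theorem.uncrowding}
The uncrowding map is a bijection
\[
	\mathcal{U}\colon\MVT^\Gamma(\lambda)\longrightarrow\bigsqcup_{\mu\supseteq\lambda}\SSYT^\Gamma(\mu)\times\mathcal{R}(\mu/\lambda).
\]
If $P(T)$ has shape $\mu$, then $\wt(P(T))=\wt(T)$ and $\ex(T)=|\mu|-|\lambda|$.
\end{theorem}

\begin{proof}
The step $\mathcal{U}_c$ creates boxes only to the right of column $c$. So column $c$ still has height $\lambda'_c$ when $\mathcal{U}_c$ is applied. By Proposition~\ref{proposition.step}, the tableaux $T$ correspond bijectively to pairs consisting of a chain
\begin{equation}
\label{equation.chain}
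	\lambda=\mu^{(\lambda_1)}\subseteq\cdots\subseteq\mu^{(1)}\subseteq\mu^{(0)}=\mu,
\end{equation}
in which $\mu^{(c-1)}/\mu^{(c)}$ is a horizontal strip in the first $\lambda'_c$ rows, and an element of $\SSYT^\Gamma(\mu)$. Since $i\leqslant\lambda'_c$ is equivalent to $c\leqslant\lambda_i$, writing $c$ in the boxes of $\mu^{(c-1)}/\mu^{(c)}$ identifies these chains with $\mathcal{R}(\mu/\lambda)$. The last statement holds because the signs and the multiset of letters are preserved.
\end{proof}

\section{Applications}
\label{section.applications}

We now compute the generating function of the efficient cells, first with weights and then by dimension alone. The Weyl group $W$ acts on Laurent polynomials in $\xi_1^{1/2},\dots,\xi_n^{1/2}$ and fixes $\beta$. For a subgroup $H\subseteq W$, write $A_H(f)=\sum_{w\in H}\sgn(w)\,w(f)$. In this notation the Weyl character formula reads $\chi_\mu=A_W(\xi^{\rho+\mu})/A_W(\xi^\rho)$. As before, $x_i=\xi_i/(1-\beta\xi_i)$.

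\begin{lemma}
\label{lemma.alternant}
For the subgroup $S_n\subseteq W$ that permutes the variables, we have
\[
	A_{S_n}(\xi^\rho x^\lambda)=\sum_{\mu\supseteq\lambda}|\mathcal{R}(\mu/\lambda)|\,\beta^{|\mu|-|\lambda|}A_{S_n}(\xi^{\rho+\mu}).
\]
\end{lemma}

\begin{proof}
Put $\Omega_h=\prod_{i=1}^h(1-\beta\xi_i)^{-1}$. Let $\nu$ be a partition with at most $n$ parts, and let $F$ be symmetric in $\xi_1,\dots,\xi_h$. The vector $(\rho_1,\dots,\rho_h)$ differs from $(h-1,\dots,1,0)$ by a constant vector. So the Pieri rule for Schur polynomials in $h$ variables gives
\[
	A_{S_h}(\xi^{\rho+\nu}\,\Omega_hF)=\sum_\kappa\beta^{|\kappa|-|\nu|}A_{S_h}(\xi^{\rho+\kappa}F),
\]
where $\kappa/\nu$ ranges over the horizontal strips in the first $h$ rows. Summing with signs over the cosets of $S_h$, we obtain the same identity with $S_n$ in place of $S_h$.

Now $x^\lambda=\xi^\lambda\prod_{c=1}^{\lambda_1}\Omega_{\lambda'_c}$. Use the identity to remove the factors $\Omega_{\lambda'_c}$ in the order $c=\lambda_1,\dots,1$. This is allowed because the factors that remain have index at least $\lambda'_c$, and so are symmetric in the first $\lambda'_c$ variables. The result is a sum over the chains~\eqref{equation.chain}.
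\end{proof}

\begin{theorem}
\label{theorem.character}
For each of the groups $\Gamma=\GL_n,\Sp_{2n},\SO_{2n+1},\SO_{2n}$, we have
\[
	G_\lambda^\Gamma=\sum_{\mu\supseteq\lambda}|\mathcal{R}(\mu/\lambda)|\,\beta^{|\mu|-|\lambda|}\chi_\mu=\frac{A_W(\xi^\rho x^\lambda)}{A_W(\xi^\rho)}.
\]
In particular, $G^\Gamma_\lambda$ is invariant under $W$, and the coefficient of each power of $\beta$ is the character of a finite-dimensional representation of $\Gamma$.
\end{theorem}

\begin{proof}
The first equality follows from~\eqref{equation.MVT} and Theorems~\ref{theorem.uncrowding} and~\ref{theorem.classical}. For the second, sum the identity of Lemma~\ref{lemma.alternant} with signs over the cosets of $S_n$ in $W$, and divide by $A_W(\xi^\rho)$.
\end{proof}

\begin{example}
Let $\Gamma=\SO_4$ and $\lambda=(1,0)$. The polytope is the triangle $|y_1^1|\leqslant y_1^2\leqslant1$, and it is cut into two triangles by $y_1^1=0$. All eleven cells are efficient. They are indexed by the nonempty subsets of $\{1,2,3\}$, with a sign attached to each subset that contains $1$. Writing $\bar x_i=\xi_i^{-1}/(1-\beta\xi_i^{-1})$, we find
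\[
	1+\beta G_\lambda^\Gamma=(1+\beta x_1+\beta\bar x_1)(1+\beta x_2)(1+\beta\bar x_2)
	=\frac{1-\beta^2}{\prod_{i=1}^2(1-\beta\xi_i)(1-\beta\xi_i^{-1})}.
\]
This is the graded character $\sum_{k\geqslant0}\beta^k\chi_{(k,0)}$ of the harmonic polynomials on $\mathbb{C}^4$, in agreement with Theorem~\ref{theorem.character}.
\end{example}

Finally we count the efficient cells. Let
\[
	d(\nu)=\prod_{\alpha>0}\frac{\langle\nu+\rho,\alpha\rangle}{\langle\rho,\alpha\rangle}
\]
be the Weyl dimension polynomial of $\Gamma$, where the product is over the positive roots. Let $E_i$ be the shift $(E_if)(\nu)=f(\nu+\mathbf e_i)$, and put $\Delta_i=E_i-1$.

\begin{corollary}
\label{corollary.faces}
Let $f_k$ be the number of efficient cells of dimension $k$ in $\GZ^\Gamma(\lambda)$. Then
\[
	\sum_{k\geqslant0}f_k\,\beta^k=\Bigl(\prod_{i=1}^n(1-\beta\Delta_i)^{-\lambda_i}\,d\Bigr)(\lambda).
\]
\end{corollary}

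\begin{proof}
By Theorem~\ref{theorem.cells}, $f_k$ counts the set-valued $\Gamma$-tableaux with $|\lambda|+k$ letters. Set all $\xi_i=1$ in the first equality of Theorem~\ref{theorem.character}, and write $\gamma$ in place of $\beta$. This gives
\[
	\sum_{k\geqslant0}f_k\,\frac{\gamma^k}{(1-\gamma)^{|\lambda|+k}}=\sum_{\mu\supseteq\lambda}|\mathcal{R}(\mu/\lambda)|\,\gamma^{|\mu|-|\lambda|}d(\mu).
\]
The linear functional $\xi^{\rho+\nu}\mapsto d(\nu)$ is alternating under $S_n$. Applying it to Lemma~\ref{lemma.alternant} shows that the right-hand side equals $\bigl(\prod_i(1-\gamma E_i)^{-\lambda_i}d\bigr)(\lambda)$. Multiply both sides by $(1-\gamma)^{|\lambda|}$ and substitute the power series $\gamma=\beta/(1+\beta)$. Since $\gamma/(1-\gamma)=\beta$ and $(1-\gamma E_i)/(1-\gamma)=1-\beta\Delta_i$, the claim follows.
\end{proof}

\begin{example}
For $\Sp_4$ we have $d(p,q)=\frac16(p-q+1)(p+q+3)(p+2)(q+1)$. At $\lambda=(1,1)$, Corollary~\ref{corollary.faces} gives
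\[
	f_0=d=5,\qquad f_1=(\Delta_1+\Delta_2)d=11-5=6,\qquad f_2=(\Delta_1^2+\Delta_1\Delta_2+\Delta_2^2)d=8+3-9=2.
\]
These are the numbers found in Example~\ref{example.pyramid}.
\end{example}

\end{document}
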